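\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ree}{\mathbb R^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\pinf}{\partial_\infty\Omega}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\BB}{\mathbf B}
\newcommand{\ep}{\varepsilon}
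\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[The $A_\infty$ condition without the capacity density condition]{The $A_\infty$ condition for elliptic operators in 1-sided NTA domains without the capacity density condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain and let $L$, $L_0$ be real, not necessarily symmetric, elliptic operators in divergence form. We assume nothing about the size of $\pom$, so that boundary points may be irregular and elliptic measure need not be doubling. We prove that, at each pole and up to an additive constant, the best constant in the Carleson measure estimate for bounded $L$-solutions relative to $L_0$ is comparable to the relative entropy of $\w_{L_0}$ with respect to $\w_L$. We deduce that the $A_\infty$ condition between the two measures is equivalent to $L^p$ solvability, to Carleson measure estimates, to a square function estimate, and to $\mathrm{BMO}$ solvability. This removes the capacity density condition from characterizations due to Cao, Dom\'inguez, Martell and Tradacete, and from the Fefferman--Kenig--Pipher perturbation theorem of Akman, Hofmann, Martell and Toro. Finally, we show by an example that the Harnack chain condition cannot be removed, even when the capacity density condition is kept.
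\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\ree$ be a domain and let $L=-\dv(A\nabla)$ be a real uniformly elliptic operator. However rough the boundary is, the Dirichlet problem
\begin{equation}
\begin{cases}Lu=0&\text{in }\Omega,\\ u=f&\text{on }\pom,\end{cases}
\end{equation}
has the generalized solution $u_f(X)=\int f\,d\w_L^X$, where $\w_L$ is elliptic measure. To estimate $u_f$ in terms of another measure on the boundary one must compare that measure with $\w_L$, and the relevant comparison is the $A_\infty$ condition. It is therefore useful to be able to recognize this condition from the behavior of solutions.

For surface measure on a Lipschitz domain, Dahlberg \cite{Dah} proved the $A_\infty$ property of harmonic measure. For general operators, Dindo\v s, Kenig and Pipher \cite{DKP} characterized it by $\mathrm{BMO}$ solvability. Kenig, Kirchheim, Pipher and Toro \cite{KKiPT}, building on \cite{KKoPT}, showed that Carleson measure estimates for bounded solutions already imply it. These results were carried to 1-sided chord-arc domains in \cite{Zha,CHMT}. Ahlfors regular boundaries without connectivity are studied in \cite{HL,CHM}, and \cite{Gar} treats harmonic functions with the capacity density condition (CDC) in place of Ahlfors regularity.

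When there is no useful surface measure, one can take as reference the elliptic measure of a second operator $L_0$. Akman, Hofmann, Martell and Toro \cite{AHMT} extended the perturbation theory of \cite{FKP} in this way to 1-sided NTA domains with the CDC. In the same class of domains, Cao, Dom\'inguez, Martell and Tradacete \cite[Theorem 1.2]{CDMT} proved that $\w_L\in A_\infty(\w_{L_0})$ is equivalent to $L^p$ solvability, to Carleson measure estimates, to $\cS<\cN$ estimates and to $\mathrm{BMO}$ solvability. Related results, which cover degenerate operators, are in \cite{FP,CY}. These works rely on elliptic measure being non-degenerate, doubling and comparable to the Green function. All three properties can fail without the CDC. Two examples of 1-sided NTA domains without the CDC are a half-space with a sparse sequence of very small balls removed, and the complement of a corner Cantor set of dimension $n-1$ and positive capacity.

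In this paper we remove the CDC, and we identify the best constant in the Carleson measure estimate. Let $G_L$ be the Green function. We regard $\w_L^X$ as a probability measure on $\pinf$, which is $\pom$ together with $\infty$ if $\Omega$ is unbounded. For $X\in\Omega$ put
\begin{align*}
\cE(X)&:=\int_{\pinf}\log\frac{d\w_{L_0}^X}{d\w_L^X}\,d\w_{L_0}^X
\qquad(\text{$\cE(X):=\infty$ unless $\w_{L_0}\ll\w_L$}),\\
\cC(X)&:=\sup\Big\{\iint_\Omega|\nabla u(Y)|^2\,G_{L_0}(X,Y)\,dY:\ Lu=0,\ |u|\le1\text{ in }\Omega\Big\},\\
\cP(X)&:=\sup\big\{G_{L_0}\nu(X):\ \nu\ge0\text{ a Radon measure on $\Omega$},\ G_L\nu\le1\text{ in }\Omega\big\}.
\end{align*}
Let $\cC'(X)$ be defined like $\cC(X)$, using only the solutions $u(Y)=\w_L^Y(F)$ with $F$ a Borel set.

\begin{theorem}\label{thm:entropy}
Let $\Omega\subset\ree$, $n\ge2$, be a 1-sided NTA domain (cf.~Definition~\ref{def:NTA}) and let $L$, $L_0$ be real (not necessarily symmetric) elliptic operators. Then, for every $X\in\Omega$,
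\[
1+\cE(X)\approx1+\cC'(X)\approx1+\cC(X)\approx1+\cP(X).
\]
The implicit constants depend only on $n$, the 1-sided NTA constants and ellipticity.
\end{theorem}

\begin{remark}
Only one pole is involved, and as far as we know the result is new even in a ball. There, with $L_0$ the Laplacian, it says that $\iint|\nabla u|^2\dist(\cdot,\pom)\le C\|u\|_\infty^2$ for all bounded $L$-solutions if and only if the density of the absolutely continuous part of $\w_L$ has an integrable logarithm. The method of \cite{KKiPT,CHMT,CDMT} bounds $\w_{L_0}(F)\log(1/\w_L(F))$, which is a weak-type version of the bound for $\cE$.
\end{remark}

Taking suprema over the pole leads to the following characterizations.

\begin{theorem}\label{thm:main}
Let $\Omega$, $L$ and $L_0$ be as in Theorem~\ref{thm:entropy}. With the terminology of Definition~\ref{def:solv}, the following are equivalent.
\begin{itemize}
\item[(a)] There are $C$ and $\theta\in(0,1]$ such that $\w_L^X(F)\le C\,\w_{L_0}^X(F)^\theta$ for all $X\in\Omega$ and all Borel sets $F\subset\pinf$.
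\item[(a)$'$] There are $C$ and $\theta\in(0,1]$ such that
\[
\w_L^X(F)\le C\Big(\frac{\w_{L_0}^X(F)}{\w_{L_0}^X(\Delta)}\Big)^\theta\w_L^X(2\Delta)
\]
for all surface balls $\Delta=\Delta(x,r)$ of positive measure, all Borel sets $F\subset\Delta$ and all $X\in\Omega\setminus B(x,4r)$.
\item[(b)] $L$ is $L^p(\w_{L_0})$-solvable for some $p\in(1,\infty)$.
\item[(c)] $L$ satisfies Carleson measure estimates relative to $L_0$, that is, $\sup_\Omega\cC<\infty$.
\item[(d)] $L$ satisfies the square function estimate in $L^q(\w_{L_0})$ for some $q\in[2,\infty)$.
\item[(e)] $L$ is $\mathrm{BMO}(\w_{L_0})$-solvable.
\item[(f)] $\sup_\Omega\cP<\infty$.
\item[(g)] $\sup_\Omega\cE<\infty$.
\end{itemize}
In \textup{(b)}--\textup{(e)} it suffices to consider data which are characteristic functions. Each condition is unchanged if $L$ and $L_0$ are interchanged, and all the implications are quantitative. Furthermore, with $\Theta:=1+\sup_\Omega\cC<\infty$,
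\begin{equation}\label{eq:sharp}
\w_{L_0}^X(F)\le C\,\w_L^X(F)^{c/\Theta}\qquad\text{for all $X$ and $F$},
\end{equation}
where $c$ and $C$ depend only on the parameters in Theorem~\ref{thm:entropy}. This exponent is optimal: if $\w_{L_0}^X(F)\le C_1\w_L^X(F)^\theta$ for all $X$ and $F$, then $\Theta\lesssim\theta^{-1}\log(eC_1)$.
\end{theorem}

\begin{remark}
Under the CDC, doubling and the change of pole formula show that (a)$'$ is the condition $\w_L\in A_\infty(\pom,\w_{L_0})$ of \cite{CDMT}. Two features of that paper are not extended here. One is the precise duality between the reverse H\"older exponent and the solvability exponent. The other is the conical estimate $\cS<\cN$ for all $q$ and all solutions. Our condition (d) concerns a larger square function, but only solutions of the form $u_f$, and we obtain it for large $q$.
\end{remark}

As an application we get a perturbation theorem which, under the CDC, is due to \cite{AHMT}. Write $\delta(Y)=\dist(Y,\pom)$ and $\varrho(A,A_0)(Y)=\|A-A_0\|_{L^\infty(B(Y,\delta(Y)/2))}$.

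\begin{corollary}\label{cor:FKP}
Let $\Omega$, $L=-\dv(A\nabla)$ and $L_0=-\dv(A_0\nabla)$ be as in Theorem~\ref{thm:entropy}. For every $X\in\Omega$,
\[
\cE(X)\lesssim1+\iint_\Omega\varrho(A,A_0)(Y)^2\,\frac{G_{L_0}(X,Y)}{\delta(Y)^2}\,dY.
\]
If the right-hand side is bounded in $X$, then all the conditions in Theorem~\ref{thm:main} hold.
\end{corollary}

Conditions (a) and (c) make sense in any domain, so one may ask whether they are always equivalent. They are not.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there are a closed set $E\subset\R^n\times\{0\}$ and real symmetric elliptic operators $L$, $L_0$ with the following properties. The domain $\Omega=\ree\setminus E$ satisfies the corkscrew condition and the CDC. Condition \textup{(a)} of Theorem~\ref{thm:main} holds, and it also holds with $L$ and $L_0$ interchanged. Nevertheless, there is $X\in\Omega$ with $\w_L^X=\w_{L_0}^X$ and $\cC'(X)=\infty$.
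\end{theorem}

Let us indicate where the ideas come from. Our main tool is the boundary Harnack principle without the CDC, due to Aikawa \cite{Aik} for the Laplacian and to Lierl and Saloff-Coste \cite{LS} for our operators. It gives multiplicative estimates for Green functions of the kind introduced by Ancona \cite{Anc}. Instead of constructing an oscillating solution as in \cite{KKiPT}, we use Grothendieck's theorem to turn the Carleson measure estimate into a weighted $L^2$ inequality, which can then be tested one ball at a time. Such a passage to weights is in the spirit of Rubio de Francia \cite{RdF}. The entropy appears through an adaptation of Stein's $L\log L$ argument \cite{Ste}. The opposite bound is related to the exponential integrability of square functions \cite{CWW}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:PDE} contains the estimates that replace the CDC. Theorems~\ref{thm:entropy} and~\ref{thm:main} are proved in Sections~\ref{sec:entropy} and~\ref{sec:main}, and Corollary~\ref{cor:FKP} and Theorem~\ref{thm:example} in Section~\ref{sec:last}.

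\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{itemize}
\item Unless we say otherwise, $c$, $C$ and the constants in $\lesssim$ and $\approx$ depend only on $n$, the 1-sided NTA constants and ellipticity.
\item For $x\in\pom$, $\Delta(x,r)=B(x,r)\cap\pom$. We set $|\infty-X|=\infty$.
\item For $X,Y\in\Omega$, $\rho(X,Y)=\max\{|X-Y|,\delta(X),\delta(Y)\}$. We write $X\sim Y$ if $|X-Y|\lesssim\min\{\delta(X),\delta(Y)\}$.
\item For a finite measure $\mu$ on $\ree$, $\cM_\mu$ is the centered maximal operator. By the Besicovitch covering theorem it is of weak type $(1,1)$ and bounded on $L^2(\mu)$, with dimensional constants, and measures can be differentiated with respect to $\mu$. Also, $\mu$-a.e.\ point is the center of arbitrarily small balls $B$ with $\mu(2B)\le2^{n+2}\mu(B)$.
\end{itemize}

\subsection{Some definitions}

\begin{definition}[1-sided NTA]\label{def:NTA}
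A domain $\Omega\subsetneq\ree$ satisfies the \emph{corkscrew condition} if there is $c_0>0$ such that, for $x\in\pom$ and $0<r<\diam\pom$, the set $B(x,r)\cap\Omega$ contains a ball $B(x_r,c_0r)$. It satisfies the \emph{Harnack chain condition} if any $X,Y\in\Omega$ can be joined by a chain of at most $C\big(2+\log^+\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}\big)$ balls $B\subset\Omega$ with $\diam B\approx\dist(B,\pom)$. It is \emph{1-sided NTA} if it satisfies both.
\end{definition}

Such a domain is uniform \cite{AHMNT}. After decreasing $c_0$, corkscrew points $x_r$ exist for all finite $r\le10\diam\Omega$, and we only use such radii. We take $x_r$ piecewise constant in $r$. For $X\in\Omega$ we fix a nearest point $\hat x\in\pom$ and put $X_r:=\hat x_r$.

\begin{definition}[Capacity density condition]
Let $\Cp$ denote Newtonian capacity and, for $x\in\pom$, put $\kappa(x,r):=\Cp(\overline{B(x,r)}\setminus\Omega)$. One always has $\kappa(x,r)\lesssim r^{n-1}$. The \emph{CDC} is the condition $\kappa(x,r)\gtrsim r^{n-1}$ for all $x\in\pom$ and $0<r<\diam\pom$.
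\end{definition}

\section{Uniformly elliptic operators, elliptic measure and the Green function}\label{sec:PDE}

An elliptic operator is $L=-\dv(A\nabla)$ with $A$ real and measurable, $A\zeta\cdot\zeta\ge\Lambda^{-1}|\zeta|^2$ and $|A\zeta|\le\Lambda|\zeta|$. We extend $A$ by the identity outside $\Omega$. We write $\w,G$ for $\w_L,G_L$ and $\w_0,G_0$ for $\w_{L_0},G_{L_0}$. Whatever is proved for $L$ applies to $L_0$ and to the transposes.

We use freely the classical theory \cite{HH,GW,HKM}. This includes the inequalities of Harnack and Caccioppoli, the Riesz decomposition, and the maximum principle for bounded solutions, in which the irregular boundary points can be ignored. A solution $u$ \emph{vanishes on} $\Delta=B\cap\pom$ if $\chi u\in W^{1,2}_0(\Omega)$ for all $\chi\in C_c^\infty(B)$. This is so for $G(\cdot,Y)$ if $Y\notin B$, and for $u_f$ if $f$ is bounded and zero on $\Delta$.

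We have $G_L(X,Y)=G_{L^\top}(Y,X)\lesssim|X-Y|^{1-n}$, and the reverse bound holds if $|X-Y|\le\delta(X)/2$. The function $g=G(X,\cdot)$, extended by zero, satisfies
\begin{equation}\label{eq:Riesz}
L^\top g=-\w^X\ \text{ in }\ree\setminus\{X\},\qquad \iint_{\{s<g<s'\}}A\nabla g\cdot\nabla g=s'-s\quad(0<s<s').
\end{equation}
If $Lu=0$ then $L(-u^2)=2A\nabla u\cdot\nabla u$. The Riesz decomposition therefore gives
\begin{equation}\label{eq:energy}
G(|\nabla u|^2)\lesssim\|u\|_\infty^2,\qquad G(|\nabla u_f|^2)\lesssim u_{f^2}-u_f^2 .
\end{equation}

\begin{lemma}\label{lem:max}
Let $v\ge0$ be a solution in $\Omega$ and let $D\subset\Omega$ be open.
\begin{itemize}
\item[(a)] If the measure $\nu$ is carried by $D$ and $G\nu\le v$ in $D$, then $G\nu\le v$ in $\Omega$.
\item[(b)] Let $u(Y)=\w^Y(F)$. If $\sup_Du<1$ and $u\le v$ on $\Omega\cap\partial D$, then $u\le v$ in $D$.
\end{itemize}
\end{lemma}

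\begin{proof}
A nonnegative subsolution lying below a potential is zero. For (a), apply this to $(G(\nu|_K)-v)_+$ with $K\subset D$ compact. For (b), apply it to $(u-v)_+\one_D$, which is at most a multiple of $\min\{u,1-u\}$. The latter is a potential, because its greatest harmonic minorant is the solution with datum $\min\{\one_F,1-\one_F\}=0$.
\end{proof}

\begin{definition}[Solvability and square function estimates]\label{def:solv}
Fix an aperture $a\ge c_0^{-1}$, on which constants may depend. For $X\in\Omega$ set $\cN^Xu(\infty):=|u(X)|$ and
\begin{align*}
\cN^Xu(\xi)&:=\sup\big\{|u(Y)|:\ Y\in\Omega,\ |Y-\xi|<\min\{a\,\delta(Y),|X-\xi|\}\big\},&&\xi\in\pom,\\
\cS^Xu(\xi)&:=\Big(\iint_\Omega|\nabla u(Y)|^2\,G_0(X,Y)\,\frac{d\w_0^Y}{d\w_0^X}(\xi)\,dY\Big)^{1/2},&&\xi\in\pinf.
\end{align*}
Each of the following estimates is required for all $X\in\Omega$ and all bounded Borel functions $f$ on $\pinf$, with $C$ independent of $X$ and $f$.
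\begin{itemize}
\item $L$ is \emph{$L^p(\w_0)$-solvable} if $\|\cN^Xu_f\|_{L^p(\w_0^X)}\le C\|f\|_{L^p(\w_0^X)}$.
\item $L$ satisfies the \emph{square function estimate in $L^q(\w_0)$} if $\|\cS^Xu_f\|_{L^q(\w_0^X)}\le C\|f\|_{L^q(\w_0^X)}$.
\item $L$ is \emph{$\mathrm{BMO}(\w_0)$-solvable} if $G_0(|\nabla u_f|^2)(X)\le C\|f\|_{\mathrm{BMO}}^2$, where
\[
\|f\|_{\mathrm{BMO}}:=\sup_{Y\in\Omega}\ \inf_{b\in\R}\int|f-b|\,d\w_0^Y.
\]
\end{itemize}
\end{definition}

From here to the end of Section~\ref{sec:main}, $\Omega$ is a 1-sided NTA domain. We quote the following result.

\begin{theorem}[{Boundary Harnack principle, \cite[Section 4]{LS}}]\label{thm:BHP}
There is $M_0>1$ with the following property. Let $x\in\pom$ and $M_0r\le\diam\Omega$. If $u,v$ are positive $L$-solutions in $\Omega\cap B(x,M_0r)$ which vanish on $\Delta(x,M_0r)$, then $u(Y)/v(Y)\approx u(Y')/v(Y')$ for all $Y,Y'\in\Omega\cap B(x,r)$.
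\end{theorem}

It is convenient to normalize the Green function. Put
\[
H(X,Y)=H_L(X,Y):=|X-Y|^{n-1}G(X,Y),\qquad H(X,X):=1,\qquad \phi(X,Y):=\frac{H_0(X,Y)}{H(X,Y)},
\]
where $H_0=H_{L_0}$. Then $H\lesssim1$, and $H(X,Y)\approx1$ if $X\sim Y$. By Harnack's inequality, $H(X,Y)\approx H(X',Y')$ if $X\sim X'$ and $Y\sim Y'$. We use these facts without comment.

\begin{lemma}\label{lem:mult}
There is $M\ge8$ such that the following hold.
\begin{itemize}
\item[(a)] Let $x\in\pom$ and $Mr\le\diam\Omega$. If $u$ is a positive solution in $\Omega\cap B(x,Mr)$ vanishing on $\Delta(x,Mr)$, then $u(Y)\approx H(Y,x_r)\,u(x_r)$ for $Y\in\Omega\cap B(x,3r)$.
\item[(b)] If $\delta(Y)\le r\lesssim\rho(X,Y)$, then
\[
H(Y,X)\approx H(Y,Y_r)H(Y_r,X)\qquad\text{and}\qquad H(X,Y)\approx H(X,Y_r)H(Y_r,Y).
\]
\item[(c)] If $v\ge0$ is a solution in $\Omega$ and $r\ge\delta(X)$, then $v(X)\gtrsim H(X,X_r)\,v(X_r)$.
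\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $M=8M_0/c_0$ and compare $u$ with $G(\cdot,x_{Mr})$ by Theorem~\ref{thm:BHP}.

For (b), let $r'=|X-Y|/(2M+2)$. If $r\le r'$, the first estimate is (a) for $G(\cdot,X)$ at $\hat y$. If $\delta(Y)\le r'<r$, then $r\approx r'$ and we use the case $r=r'$. If $r'<\delta(Y)$, then $r\lesssim\delta(Y)$, so $Y_r\sim Y$ and the estimate is trivial. The second estimate is the first one for $L^\top$.

For (c), use Harnack's inequality in $B(X_r,\delta(X_r)/2)$. Outside this ball, compare $v$ with $r^{n-1}v(X_r)G(\cdot,X_r)$ by the maximum principle.
\end{proof}

The next lemma takes the place of the usual comparison between elliptic measure and the Green function.

\begin{lemma}\label{lem:cap}
If $\Delta=\Delta(x,r)$ and $|X-x|\ge4r$, then
\begin{equation}\label{eq:cap}
\w^X(\Delta)\lesssim G(X,x_r)\,\kappa(x,r)\lesssim\w^X(2\Delta).
\end{equation}
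Consequently,
\begin{equation}\label{eq:two}
\w_0^X(\Delta)\lesssim\phi(X,x_r)\,\w^X(2\Delta),\qquad \phi(X,x_r)\,\w^X(\Delta)\lesssim\w_0^X(2\Delta),
\end{equation}
and the restrictions of $\w^X$ and $\w_0^X$ to $\pom$ have the same support $\Sigma$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $g=G(X,\cdot)$. By Lemma~\ref{lem:mult}(b), $g\lesssim g(x_r)$ in $3B$. For an open set $D\Subset3B$, let $h_D$ be the $L^\top$-solution in $D$ with $h_D-g\in W_0^{1,2}(D)$, and let $G_D$ be the Green function of $L$ in $D$. By \eqref{eq:Riesz} and the maximum principle,
\begin{equation}\label{eq:Jensen}
h_D=g+\int_DG_D(\xi,\cdot)\,d\w^X(\xi)\quad\text{a.e. in }D,\qquad g\le h_D\lesssim g(x_r).
\end{equation}
Take $D=2B$. Then the Newtonian potential of $\w^X|_\Delta$ is $\lesssim g(x_r)$ a.e.\ in $\frac32B$, hence everywhere there by lower semicontinuity. This gives the first inequality in \eqref{eq:cap}.

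Let $v=G_{2B}\mu$ be the $L$-capacitary potential of $\overline B\setminus\Omega$ in $2B$. The mass of $\mu$ is comparable to $\kappa(x,r)$, so $v\gtrsim r^{1-n}\kappa(x,r)$ in $B$. By the maximum principle, $v(Y)\le\w^Y(2\Delta)$ in $\Omega\cap2B$. Hence $\kappa(x,r)G(Y,x_r)\lesssim\w^Y(2\Delta)$ on $\partial B(x_r,c_0r/2)$. By the maximum principle again, this holds at $Y=X$.
\end{proof}

The upper bound in the next lemma is a form of Maz'ya's classical estimate at a boundary point. We need the lower bound as well.

\begin{lemma}\label{lem:Wiener}
Let $x\in\pom$, $0<r\le R\le\diam\Omega$ and $W=\int_r^R\kappa(x,s)s^{-n}\,ds$. Then
\begin{equation}\label{eq:Wiener}
e^{-CW}\lesssim H(x_R,x_r)\lesssim e^{-cW}.
\end{equation}
As a consequence there is $\theta_0>0$ such that
\begin{equation}\label{eq:Holder}
H_{L'}(X,Y)\lesssim H_{L''}(X,Y)^{\theta_0}\qquad\text{for }X,Y\in\Omega,\quad L',L''\in\{L,L^\top,L_0,L_0^\top\}.
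\end{equation}
\end{lemma}

\begin{proof}
Let $X=x_R$ and $g=G(X,\cdot)$. Let $\Phi$ be the fundamental solution of $L$ in $\ree$ with pole at $x$. For $t=s^{1-n}$ put $D_t=\{\Phi>t\}$, so that $B(x,s/C)\subset D_t\subset B(x,Cs)$ and $G_{D_t}(\cdot,x)=\Phi-t$. Consider $s\le c_1R$, with $c_1$ so small that Lemma~\ref{lem:cap} applies to $B(x,Cs)$, and put $m(t)=h_{D_t}(x)$. By \eqref{eq:Jensen} and Harnack's inequality for $h_{D_t}$, we have $m(t)\approx g(x_s)$.

For $t<t'$, subtract the two identities \eqref{eq:Jensen}. Both sides of the result are solutions in $D_{t'}$, so we may evaluate at $x$:
\[
m(t)-m(t')=\int\big((\Phi-t)_+-(\Phi-t')_+\big)\,d\w^X=\int_t^{t'}\w^X(D_\tau)\,d\tau.
\]
By \eqref{eq:cap}, for a.e.\ $t$,
\[
\kappa(x,s/2C)\lesssim-(\log m)'(t)\lesssim\kappa(x,Cs).
\]
Integrate over $r\le s\le c_1R$, with $|dt|=(n-1)s^{-n}ds$. Since $\kappa(x,s)\lesssim s^{n-1}$, multiplying the endpoints by constants changes $W$ by a bounded amount. We get $cW-C\le\log(g(x_{c_1R})/g(x_r))\le CW+C$, which is \eqref{eq:Wiener}. The case $r>c_1R$ is trivial.

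For \eqref{eq:Holder}, let $R=\rho(X,Y)$. Then $X_R\sim Y_R$, and Lemma~\ref{lem:mult}(b) gives $H_L(X,Y)\approx H_{L^\top}(X_R,X)H_L(Y_R,Y)$. Since $X\sim X_{\delta(X)}$ and $Y\sim Y_{\delta(Y)}$, both factors obey \eqref{eq:Wiener}, and $W$ does not depend on the operator.
\end{proof}

For $\xi\in\pom$ we write $\phi_X(\xi):=\phi(X,X_{|\xi-X|})$. Note that $X_{|\xi-X|}\sim\xi_{|\xi-X|}$.

\begin{lemma}\label{lem:tail}
Let $X\in\Omega$, $r\ge\delta(X)$ and $\ep,t>0$. Then
\begin{itemize}
\item[(a)] $\w^X(\{\xi\in\pinf:|\xi-X|\ge r\})\lesssim H(X,X_r)$;
\item[(b)] $\w^X(\{\xi\in\pinf:H(X,X_s)<\ep\text{ for some }s\text{ with }\delta(X)\le s\le|\xi-X|\})\lesssim\ep$;
\item[(c)] $(\w^X+\w_0^X)(\{\xi\in\pom:|\log\phi_X(\xi)|>t\})\lesssim e^{-ct}$;
\item[(d)] $\w_0^X(\{\infty\})\lesssim\w^X(\{\infty\})^{\theta_0}$, and the same with $L$ and $L_0$ interchanged.
\end{itemize}
\end{lemma}

\begin{proof}
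Part (a) is trivial if $r<2M\delta(X)$. Otherwise it follows from Lemma~\ref{lem:mult}(a) at $\hat x$ with radius $r/2M$. For (b), apply (a) at the infimum of the radii $s\ge\delta(X)$ with $H(X,X_s)<\ep$. Part (c) follows from (b), for $L$ and for $L_0$, and \eqref{eq:Holder}.

By (a) and \eqref{eq:Holder}, part (d) reduces to $\inf_sH(X,X_s)\lesssim\w^X(\{\infty\})$ for unbounded $\Omega$. Let $R$ be large and $s=CR$, so that $X_s\notin B(X,2R)$. Then $R^{n-1}G(\cdot,X_s)\lesssim1$ in $B(X,R)$. By the maximum principle, $H(X,X_s)$ is at most a multiple of the elliptic measure of $\Omega\cap\partial B(X,R)$ in $\Omega\cap B(X,R)$ with pole $X$. This tends to $\w^X(\{\infty\})$ as $R\to\infty$.
\end{proof}

We turn to the change of pole. Given $X,Y\in\Omega$ and $\xi\in\pinf$, let $R=\rho(X,Y)$ and $r(\xi)=\min\{|\xi-X|,|\xi-Y|\}$. Define $Z=Z(\xi)$ to be $\xi_{r(\xi)}$ if $r(\xi)\le R$, and $Y_R$ otherwise.

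\begin{lemma}\label{lem:pole}
\textup{(a)} For $\w$-a.e.\ $\xi\in\pinf$, with the first factor on the right read as $1$ at $\xi=\infty$,
\[
\frac{d\w^Y}{d\w^X}(\xi)\approx\Big(\frac{|\xi-X|}{|\xi-Y|}\Big)^{n-1}\frac{H(Y,Z)}{H(X,Z)}.
\]
\textup{(b)} Suppose that $\w_0\ll\w$, and write $k^X=d\w_0^X/d\w^X$. Then $k^X=\phi(X,Y)\,k^Ye^{\tau}$ $\w$-a.e., for a function $\tau$ such that $(\w^Y+\w_0^Y)(\{|\tau|>t\})\lesssim e^{-ct}$ for $t>0$.
\end{lemma}

\begin{proof}
(a) Let $\xi\in\pom$, $r=r(\xi)$ and $s\le r/4$. By \eqref{eq:cap},
\[
\w^Y(\Delta(\xi,s))\lesssim\frac{G(Y,\xi_s)}{G(X,\xi_s)}\,\w^X(\Delta(\xi,2s)).
\]
By Lemma~\ref{lem:mult}(b), $H(Y,\xi_s)/H(X,\xi_s)\approx H(Y,\xi_r)/H(X,\xi_r)$. If $r>R$, then $\xi_r\sim X_r\sim Y_r$ and $X_R\sim Y_R$, and the same lemma lets us replace $\xi_r$ by $Y_R$ in this quotient. Letting $s\to0$ along doubling balls gives the upper bound in (a). The lower bound follows by exchanging $X$ and $Y$. If $\w(\{\infty\})>0$, apply Lemma~\ref{lem:mult}(a) to the solution $Y\mapsto\w^Y(\{\infty\})$, at $\hat x$ and at $\hat y$ with radius $R$.

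(b) Either $Z\sim Y_s$ with $s=\min\{|\xi-Y|,R\}$, or else $Z\sim X_s$ with $s=|\xi-X|\le\min\{|\xi-Y|,R\}$. In both cases $H(X,Y)\approx H(X,Z)H(Z,Y)$ by Lemma~\ref{lem:mult}(b), and likewise for $H_0$. Put $\tau=0$ where $k^X=0$. Elsewhere, (a) for $L$ and for $L_0$ gives
\[
\frac{k^X}{k^Y}\approx\frac{\phi(X,Z)}{\phi(Y,Z)}\approx\frac{\phi(X,Y)}{\phi(Y,Z)\,\phi(Z,Y)}.
\]
By \eqref{eq:Holder}, $|\tau|\le C+C\log^+(1/H(Y,Z))$, and the same holds with $H_0$. It therefore suffices to show that the points $\xi$ with $H(Y,Z(\xi))<\ep$ lie in a set of $\w^Y$-measure $\lesssim\ep$.

Points of the first kind are covered by Lemma~\ref{lem:tail}(b). Let $s^*$ be the supremum of $|\xi-X|$ over such points of the second kind, so that $H(Y,X_{s^*})\lesssim\ep$. Suppose first that $s^*\le R/20$. Then these points lie in $\Delta(\hat x,3s^*)$ and $|Y-\hat x|\ge12s^*$, so \eqref{eq:cap} bounds their measure by $CH(Y,X_{s^*})$. Suppose next that $s^*>R/20$. Then $X_{s^*}\sim Y_R$. Moreover $|\xi-Y|\ge R/2$ because $|\xi-X|\le|\xi-Y|$, and we conclude by Lemma~\ref{lem:tail}(a).
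\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

Fix $X\in\Omega$ and write $g=G(X,\cdot)$ and $g_0=G_0(X,\cdot)$. Clearly $\cC'(X)\le\cC(X)$, and $\cC(X)\lesssim\cP(X)$ by \eqref{eq:energy}. It remains to prove
\[
\cP(X)\lesssim1+\cE(X)\qquad\text{and}\qquad\cE(X)\lesssim1+\cC'(X).
\]
We need two auxiliary results. The first is the ``little Grothendieck theorem'' \cite[Section 5]{Pis}.

\begin{theorem}\label{thm:GT}
Let $K$ be a compact Hausdorff space and let $T$ be a bounded linear map from $C(K)$ to a real Hilbert space. There is a positive measure $\mu$ on $K$ with $\mu(K)\le\frac\pi2\|T\|^2$ such that $\|Tf\|^2\le\int f^2\,d\mu$ for all $f\in C(K)$.
\end{theorem}

\begin{lemma}\label{lem:local}
There are $M_1\ge4M$ and $c_1>0$ with the following property. Let $x\in\pom$, $M_1r\le|X-x|$ and $u(Y)=\w^Y(\Delta(x,Mr))$.
\begin{itemize}
\item[(a)] For $\eta>0$ we have $g\approx g(x_r)$ and $g_0\approx g_0(x_r)$ on $\{Y\in\Omega\cap B(x,3r):u(Y)\le1-\eta\}$, with constants depending also on $\eta$.
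\item[(b)] If $U=\{Y\in\Omega\cap B(x,2r):u(Y)<1-c_1\}$, then $\iint_U|\nabla u|^2\gtrsim\kappa(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparison with the fundamental solution gives $u(Y)\lesssim(Mr/|Y-x|)^{n-1}$. Thus $u(x_{M_1r})\le1/2$ if $M_1$ is large, and $1-u(x_r)\gtrsim1$ by Harnack's inequality. By Lemma~\ref{lem:mult}(a), $1-u\approx H(\cdot,x_r)$ in $\Omega\cap B(x,3r)$. On the set in (a), \eqref{eq:Holder} now gives $H(x_r,\cdot)\approx1\approx H_0(x_r,\cdot)$, and (a) follows from Lemma~\ref{lem:mult}(b).

Choose $c_1$ so that $1-u\ge2c_1$ in $B(x_r,c_0r/2)$. The function $z=(1-u-c_1)_+$, extended by zero, is in $W^{1,2}(B(x,2r))$ and vanishes quasi-everywhere off $\Omega$. Maz'ya's inequality \cite{Maz},
\[
\kappa(x,r)\fint_{B(x,2r)}z^2\lesssim\iint_{B(x,2r)}|\nabla z|^2,
\]
then gives (b).
\end{proof}

\subsection{Proof of \texorpdfstring{$\cP(X)\lesssim1+\cE(X)$}{the upper bound}}
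Assume that $\cE(X)<\infty$, and let $k=k^X$ and $h=u_k$. By Lemma~\ref{lem:pole}(b),
\[
h(Y)=\phi(X,Y)\int e^\tau\,d\w_0^Y\gtrsim\phi(X,Y),\qquad\text{so that}\quad g_0\lesssim hg.
\]
Let $G\nu\le1$. For $t\ge1$, let $h_t$ be the solution with datum $(k-t)_+$. Then $\{h>2t\}\subset\{h_t>t\}$, and Lemma~\ref{lem:max}(a) gives $\int_{\{h_t>t\}}g\,d\nu\le h_t(X)/t$. Hence
\[
\int hg\,d\nu\le2+2\int_1^\infty\frac1t\int(k-t)_+\,d\w^X\,dt\le2+2\int k\log^+k\,d\w^X\le3+2\,\cE(X).
\]
Thus $G_0\nu(X)\lesssim1+\cE(X)$.\qed

\subsection{Proof of \texorpdfstring{$\cE(X)\lesssim1+\cC'(X)$}{the lower bound}}
Assume that $\cC'(X)<\infty$. In this subsection $\w=\w^X$ and $\w_0=\w_0^X$.

\smallskip\noindent\emph{Step 1: a weighted inequality.}
If $|f|\le1$, then $f=\int_0^1(\one_{\{f>t\}}-\one_{\{f<-t\}})\,dt$. By Minkowski's inequality, the map $f\mapsto\nabla u_f$ from $C(\pinf)$ to $L^2(g_0\,dY)$ has norm at most $2\,\cC'(X)^{1/2}$. Let $\mu$ be given by Theorem~\ref{thm:GT}. The resulting inequality extends to bounded Borel functions, by approximation in $L^2(\mu+\w)$, Caccioppoli's inequality and Fatou's lemma. Changing $f$ on an $\w$-null set does not change $u_f$, so we may discard the singular part of $\mu$. We obtain a function $w\ge0$ such that
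\begin{equation}\label{eq:weight}
\iint_\Omega|\nabla u_f|^2g_0\le\int f^2w\,d\w\quad\text{for all bounded Borel }f,\qquad\int w\,d\w\le2\pi\,\cC'(X).
\end{equation}
On $\Sigma$ put $V=(\cM_\w w^{1/2})^2$. Then $\int_\Sigma V\,d\w\lesssim\cC'(X)$.

\smallskip\noindent\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}\label{eq:pointwise}
\phi(X,x_r)\lesssim\phi_X(x)+V(x),\qquad x\in\Sigma,\quad0<r\le|X-x|.
\end{equation}
Call $r$ \emph{large} if $M_1r>|X-x|$, and \emph{regular} if it is not large and $\kappa(x,Mr)\le2M^{n-1}\kappa(x,r)$. If $r$ is large, then $\phi(X,x_r)\approx\phi_X(x)$.

Let $r$ be regular. Put $\lambda=\phi(X,x_r)$, $\Delta=\Delta(x,Mr)$ and $F=\Delta\cap\{w\le\lambda\}$. Let $u$ and $U$ be as in Lemma~\ref{lem:local}, and split $u=u_1+u_2$, where $u_1$ has datum $\one_F$ and $u_2$ has datum $\one_{\Delta\setminus F}$. We use in turn \eqref{eq:cap} with regularity, Lemma~\ref{lem:local}, and \eqref{eq:weight} with \eqref{eq:energy}:
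\begin{align*}
\w(\Delta)\lesssim g(x_r)\kappa(x,r)\lesssim g(x_r)\iint_U|\nabla u|^2
&\lesssim\frac1\lambda\iint_U|\nabla u_1|^2g_0+\iint_U|\nabla u_2|^2g\\
&\lesssim\int_\Delta\min\{w/\lambda,1\}\,d\w\le\lambda^{-1/2}\int_\Delta w^{1/2}\,d\w.
\end{align*}
Since $\w(\Delta)>0$, this gives $\lambda\lesssim V(x)$.

For general $r$, let $r_i=M^ir$ and let $j\ge0$ be the first index for which $r_j$ is large or regular. Then $r_j\le|X-x|$. The numbers $\gamma_i=r_i^{1-n}\kappa(x,r_i)$ are bounded by a constant and satisfy $\gamma_{i+1}>2\gamma_i$ for $i<j$. Hence
\[
\int_r^{r_j}\kappa(x,s)s^{-n}\,ds\lesssim\sum_{i\le j}\gamma_i\lesssim1.
\]
By \eqref{eq:Wiener} and Lemma~\ref{lem:mult}(b), $\phi(X,x_r)\approx\phi(X,x_{r_j})$. This proves \eqref{eq:pointwise}.

\smallskip\noindent\emph{Step 3: a covering argument.} For $t\ge1$ let $O_t=\{x\in\Sigma:V(x)>t\phi_X(x)\}$. We claim that, for every Borel set $F\subset\Sigma$,
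\begin{equation}\label{eq:cover}
\w_0(F)\le C_1t\int_{F\cup O_t}\phi_X\,d\w.
\end{equation}
Let $O\supset F\cup O_t$ be relatively open in $\Sigma$, and put $d(x)=\min\{\dist(x,\Sigma\setminus O),|X-x|\}$. Take a maximal disjoint family of balls $B(x^i,d(x^i)/50)$ with $x^i\in O$. Put $r^i=d(x^i)/10$ and $\Delta_i=\Delta(x^i,r^i)$. Since $d$ is $1$-Lipschitz, the $\Delta_i$ cover $O$ and the $2\Delta_i$ have bounded overlap. Also $2\Delta_i\cap\Sigma\subset O$, and $\phi_X\approx\phi_X(x^i)$ on $2\Delta_i$.

We have $\phi(X,x^i_{r^i})\lesssim t\phi_X(x^i)$. This is clear if $d(x^i)\ge|X-x^i|/2$. Otherwise there is $y\in\Sigma\setminus O$ with $|y-x^i|=d(x^i)$. Then $y_{r^i}\sim x^i_{r^i}$ and $\phi_X(y)\approx\phi_X(x^i)$, and we apply \eqref{eq:pointwise} at $y\notin O_t$. Now \eqref{eq:two} gives
\[
\w_0(F)\le\sum_i\w_0(\Delta_i)\lesssim t\sum_i\phi_X(x^i)\,\w(2\Delta_i)\lesssim t\int_O\phi_X\,d\w.
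\]
The measure $\phi_X\,d\w$ is Radon on $\Sigma$, so \eqref{eq:cover} follows by outer regularity.

\smallskip\noindent\emph{Step 4: conclusion.} If $\w(F)=0$, then \eqref{eq:cover} gives $\w_0(F)\le C_1\int_{O_t}V\,d\w$, which tends to $0$ as $t\to\infty$. Together with Lemma~\ref{lem:tail}(d), this shows that $\w_0\ll\w$.

Let $k=k^X$ and $F_t=\{x\in\Sigma:k>2C_1t\phi_X\}$. Then $C_1t\int_{F_t}\phi_X\,d\w\le\frac12\w_0(F_t)$. Hence \eqref{eq:cover} gives $\w_0(F_t)\le2C_1t\int_{O_t}\phi_X\,d\w$, and
\[
\int_\Sigma\log^+\frac k{2C_1\phi_X}\,d\w_0=\int_1^\infty\w_0(F_t)\,\frac{dt}t\le2C_1\int_\Sigma V\,d\w\lesssim\cC'(X).
\]
By Lemma~\ref{lem:tail}(c), $\int_\Sigma\log^+\phi_X\,d\w_0\lesssim1$. Finally, if $m=\w_0(\{\infty\})>0$, Lemma~\ref{lem:tail}(d) shows that $\infty$ contributes at most $m\log^+(Cm^{1-1/\theta_0})\lesssim1$ to $\cE(X)$. Thus $\cE(X)\lesssim1+\cC'(X)$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

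Let (b)$'$--(e)$'$ denote the versions of (b)--(e) for characteristic functions, and let (a)$^*$ denote (a) with $L$ and $L_0$ interchanged. By Theorem~\ref{thm:entropy}, (c), (c)$'$, (f) and (g) are equivalent. Since $\|\cS^Xu\|_{L^2(\w_0^X)}^2=G_0(|\nabla u|^2)(X)$ and $\|\one_F\|_{\mathrm{BMO}}\le1$, we have (d)$\Rightarrow$(d)$'\Rightarrow$(c)$'$ and (e)$\Rightarrow$(e)$'\Rightarrow$(c)$'$. Trivially (b)$\Rightarrow$(b)$'$. It is thus enough to prove
\[
\text{(a)}\iff\text{(a)}^*\iff\text{(g)},\qquad\text{(a)}\iff\text{(a)}',\qquad\text{(a)}\Longrightarrow\text{(b), (d), (e)},\qquad\text{(b)}'\Longrightarrow\text{(a)}.
\]
In this section, except in \eqref{eq:sharp}, constants may also depend on those in the condition being assumed. We begin with an inequality of John--Nirenberg--Str\"omberg type (cf.~\cite{Str}) which needs no doubling.

\begin{lemma}\label{lem:JN}
Let $f:\pinf\to[-\infty,\infty]$ be Borel, $b\in C(\Omega)$, $T>0$, and $\alpha,\beta>0$ with $\alpha+\beta<1$. Suppose that, for all $Y\in\Omega$,
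\[
\w^Y(\{f>b(Y)+T\})\le\alpha,\qquad\w^Y(\{f\le b(Y)-T\})\le\beta.
\]
Then $\w^X(\{f>b(X)+t\})\le Ce^{-ct/T}$ for $X\in\Omega$ and $t>0$, where $c$ and $C$ depend only on $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $v_s(Y)=\w^Y(\{f>s\})$ and $q=\alpha/(1-\beta)<1$. For $s>b(X)$ put $D=\{b<s\}$. Then $v_{s+T}\le\alpha$ on $\Omega\cap\overline D$, and $v_{s-T}\ge1-\beta$ on $\Omega\cap\partial D$. By Lemma~\ref{lem:max}(b), $v_{s+T}(X)\le q\,v_{s-T}(X)$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $\ep,\eta\in(0,\frac12]$ and suppose that, for all $Y\in\Omega$ and all Borel sets $F$,
\begin{equation}\label{eq:star}
\w^Y(F)\le\ep\quad\Longrightarrow\quad\w_0^Y(F)\le1-\eta.
\end{equation}
Then $\w_0^X(F)\le C_\eta\,\w^X(F)^\theta$ for all $X$ and $F$, with $\theta=c_\eta/\log(1/\ep)$.
\end{lemma}

\begin{proof}
If $\w(F)=0$, then $\sup_Y\w_0^Y(F)<1$, and so $\w_0(F)=0$ by Lemma~\ref{lem:max}(b) with $D=\Omega$. Thus $\w_0\ll\w$. Fix $X$, and let $f=\log k^X$ and
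\[
b(Y)=\log\frac{\min\{G_0(X,Y),\delta(X)^{1-n}\}}{\min\{G(X,Y),\delta(X)^{1-n}\}}.
\]
Then $b$ is continuous, $b(X)=0$ and $|b-\log\phi(X,\cdot)|\lesssim1$. We always have $\w^Y(\{k^Y>e^t\})\le e^{-t}$ and $\w_0^Y(\{k^Y<e^{-t}\})\le e^{-t}$. Hence Lemma~\ref{lem:pole}(b) gives
\[
\w^Y(\{f>b(Y)+T\})+\w_0^Y(\{f\le b(Y)-T\})\lesssim e^{-cT}.
\]
For $T=C\log(1/\ep\eta)$ the left-hand side is at most $\min\{\ep,\eta/2\}$. By \eqref{eq:star}, Lemma~\ref{lem:JN} applies to $L_0$ with $\alpha=1-\eta$ and $\beta=\eta/2$. Therefore $\w_0^X(F)\le e^t\w^X(F)+C_\eta e^{-c_\eta t/T}$ for all $t>0$. Take $e^t=\w^X(F)^{-1/2}$.
\end{proof}

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}\iff\mathrm{(a)}^*\iff\mathrm{(g)}$}{(a) iff (a)* iff (g)}}
Condition (a), applied to the complement of $F$, gives \eqref{eq:star} with $\ep=1/2$. So (a) implies (a)$^*$, and the converse follows by symmetry.

Assume (g) and let $N=1+\sup\cE$. Then $\int\log^+k^Y\,d\w_0^Y\le N$, and so $\w_0^Y(F)\le e^{4N}\w^Y(F)+1/4$. This is \eqref{eq:star} with $\eta=1/2$ and $\ep=e^{-4N}/4$. Lemma~\ref{lem:improve} gives (a)$^*$. Since $N\approx\Theta$ by Theorem~\ref{thm:entropy}, it also gives \eqref{eq:sharp}.

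Conversely, if $\w_0^X(F)\le C_1\w^X(F)^\theta$ for all $F$, then $\w_0^X(\{k^X>e^t\})\le\min\{1,C_1e^{-\theta t}\}$. Integrating in $t$ gives $\cE(X)\le\theta^{-1}\log(eC_1)$. This proves (g) and the last assertion of the theorem.\qed

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}\Longrightarrow\mathrm{(a)}'$}{(a) implies (a)'}}
By (a)$^*$, $\w_0\ll\w$. By (a), $\w^Y(\{k^Y<e^{-t}\})\lesssim e^{-\theta t}$. So Lemma~\ref{lem:pole}(b) yields
\begin{equation}\label{eq:lowtail}
\w^Y(\{k^X<e^{-t}\phi(X,Y)\})\lesssim e^{-ct},\qquad X,Y\in\Omega,\ t>0.
\end{equation}
Suppose first that $M_1r\le|X-x|$. Put
\[
F_t=\Delta(x,r)\cap\{k^X<e^{-t}\phi(X,x_r)\},\qquad u(Y)=\w^Y(F_t),\qquad v(Y)=\w^Y(\Delta(x,Mr)),
\]
and let $D=\Omega\setminus\{Y:|Y-x|\le2r,\ v(Y)\ge1/2\}$.

We claim that $u\le Ce^{-ct}$ on $\Omega\cap\overline D$. If $Y$ is in this set and $|Y-x|<2r$, then $v(Y)\le1/2$. Hence $\phi(X,Y)\approx\phi(X,x_r)$ by Lemma~\ref{lem:local}(a), and \eqref{eq:lowtail} applies. If $|Y-x|\ge2r$, we use Lemma~\ref{lem:pole}(a) for the poles $x_r$ and $Y$. For $\xi\in\Delta(x,r)$ we have $Z\sim x_r$, so $d\w^Y/d\w^{x_r}\lesssim1$ there. Thus $u(Y)\lesssim u(x_r)\lesssim e^{-ct}$, and the claim follows.

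Since $v\ge1/2$ on $\Omega\cap\partial D$, Lemma~\ref{lem:max}(b) gives $u(X)\lesssim e^{-ct}v(X)$ for large $t$. For the remaining $t$ this is trivial. Hence, for $F\subset\Delta(x,r)$,
\[
\w^X(F)\lesssim e^{-ct}\w^X(\Delta(x,Mr))+e^t\phi(X,x_r)^{-1}\w_0^X(F).
\]
Now let $\Delta=\Delta(x,r)$ and $X$ be as in (a)$'$. Cover $\Delta$ by boundedly many balls of radius $r/M_1$ centered in $\Delta$, and apply the last estimate to each of them. By \eqref{eq:two},
\[
\w^X(F)\lesssim\Big(e^{-ct}+e^t\frac{\w_0^X(F)}{\w_0^X(\Delta)}\Big)\w^X(2\Delta).
\]
It remains to optimize in $t$.\qed

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}'\Longrightarrow\mathrm{(a)}$}{(a)' implies (a)}}
Fix $X$. Choose surface balls $\Delta_i=\Delta(x^i,|X-x^i|/10)$ with $x^i\in\Sigma$, such that the $\frac12\Delta_i$ cover $\Sigma$ and the $2\Delta_i$ have bounded overlap. Given $F$ and $\lambda\in(0,1)$, we bound $\w^X(F\cap\bigcup\frac12\Delta_i)$ for three classes of indices.

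Those with $\w_0^X(F\cap\Delta_i)\le\lambda\w_0^X(\Delta_i)$ contribute $\lesssim\lambda^\theta$, by (a)$'$. Those with $\phi_X(x^i)<\lambda$ contribute $\lesssim\lambda^c$, by Lemma~\ref{lem:tail}(c). For the remaining ones, \eqref{eq:two} gives $\w^X(\frac12\Delta_i)\lesssim\lambda^{-2}\w_0^X(F\cap\Delta_i)$. Using Lemma~\ref{lem:tail}(d) at $\infty$, we obtain
\[
\w^X(F)\lesssim\lambda^\theta+\lambda^c+\lambda^{-2}\w_0^X(F)+\w_0^X(F)^{\theta_0}.
\]
Take $\lambda=\w_0^X(F)^{1/3}$, letting $\lambda\to0$ if $\w_0^X(F)=0$.\qed

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}\Longrightarrow\mathrm{(b)}$}{(a) implies (b)}}
Let $f\ge0$ be bounded and $v(Y)=\int f\,d\w_0^Y$. We first show that
\begin{equation}\label{eq:weak}
\w_0^X(\{\cN^Xv>t\})\lesssim v(X)/t.
\end{equation}
The point $\infty$ clearly obeys this bound. Let $x\in\Sigma$ and $R=|X-x|$. Let $Y$ be a point in the supremum defining $\cN^Xv(x)$, and put $r=|Y-x|$, so that $Y\sim x_r$. For $\xi\in\Delta(x,R/2)$ and $s=|\xi-x|+r$, Lemma~\ref{lem:pole}(a) reads
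\[
\frac{d\w_0^Y}{d\w_0^X}(\xi)\approx\Big(\frac Rs\Big)^{n-1}\frac{H_0(Y,x_s)}{H_0(X,x_s)}.
\]
By Lemma~\ref{lem:mult}(b), the right-hand side is comparable to a nonincreasing function of $s$. The left-hand side has $\w_0^X$-integral at most $1$. So $\Delta(x,R/2)$ contributes $\lesssim\cM_{\w_0^X}f(x)$ to $v(Y)$. The rest of the boundary contributes $\lesssim v(x_R)$, by Lemma~\ref{lem:mult}(a) and Harnack's inequality. Thus
\[
\cN^Xv(x)\lesssim\cM_{\w_0^X}f(x)+v(X_{|x-X|}).
\]
If $v(X_{|x-X|})>t$, then $H_0(X,X_{|x-X|})\lesssim v(X)/t$ by Lemma~\ref{lem:mult}(c). So \eqref{eq:weak} follows from Lemma~\ref{lem:tail}(b).

Now let $p>1/\theta$. By (a) and Chebyshev's inequality, $|u_f(Y)|^p\lesssim\int|f|^p\,d\w_0^Y$ for all $Y$. By \eqref{eq:weak}, the map $f\mapsto\cN^Xu_f$ is of weak type $(p,p)$ with respect to $\w_0^X$, uniformly in $X$. Interpolation with $L^\infty$ gives (b) for every $p>1/\theta$.\qed

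\subsection{Proof of \texorpdfstring{$\mathrm{(b)}'\Longrightarrow\mathrm{(a)}$}{(b)' implies (a)}}
Let $v(Y)=\w^Y(F)$ and suppose that $v(X)\le\ep$. By Lemma~\ref{lem:tail}(b) for $L_0$ and \eqref{eq:Holder}, there is a set $F'$ with $\w_0^X(F')\ge1/2$ such that $H(X,X_{|\xi-X|})\gtrsim1$ for $\xi\in F'\cap\pom$. For such $\xi$, Lemma~\ref{lem:mult}(c) gives $v(\xi_{|\xi-X|})\lesssim\ep$. So, if $\ep$ is small, $\cN^X(1-v)\ge1/2$ on $F'$. Applying (b)$'$ to the complement of $F$ gives $1-\w_0^X(F)\gtrsim1$. This is \eqref{eq:star}, which implies (a)$^*$ and hence (a).\qed

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}\Longrightarrow\mathrm{(d)}$}{(a) implies (d)}}
We know that (f) holds. Let $F,F'$ be Borel sets, and put $u(Y)=\w^Y(F)$, $v(Y)=\w_0^Y(F)$ and $v'(Y)=\w_0^Y(F')$. We may assume that $v,v'>0$. For $i,j\ge0$, let $\nu_{ij}$ be the restriction of $|\nabla u|^2dY$ to the open set
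\[
\{2^{-i-1}<v<2^{1-i}\}\cap\{2^{-j-1}<v'<2^{1-j}\}.
\]
On this set $G\nu_{ij}\lesssim u\lesssim2^{-i\theta}$, by \eqref{eq:energy} and (a). By Lemma~\ref{lem:max}(a) this bound holds in $\Omega$, and (f) gives $G_0\nu_{ij}\lesssim2^{-i\theta}$. Lemma~\ref{lem:max}(a) for $L_0$ then gives $G_0\nu_{ij}\lesssim2^{-i\theta}\min\{2^iv,2^jv'\}$. Hence, for $0<s<\theta$,
\begin{align*}
\int_{F'}(\cS^Xu)^2\,d\w_0^X=G_0(v'|\nabla u|^2)(X)
&\lesssim\sum_{i,j\ge0}2^{-j-i\theta}\,(2^iv(X))^s(2^jv'(X))^{1-s}\\
&\lesssim_s\w_0^X(F)^s\,\w_0^X(F')^{1-s}.
\end{align*}
So the sublinear map $f\mapsto\cS^Xu_f$ is of restricted weak type $(q,q)$ for every $q=2/s>2/\theta$. By Marcinkiewicz interpolation, (d) holds for all such $q$.\qed

\subsection{Proof of \texorpdfstring{$\mathrm{(a)}\Longrightarrow\mathrm{(e)}$}{(a) implies (e)}}
Let $\|f\|_{\mathrm{BMO}}\le1$ and $b(Y)=\int f\,d\w_0^Y$, so that $\int|f-b(Y)|\,d\w_0^Y\le2$. Lemma~\ref{lem:JN} for $L_0$, applied to $\pm f$ with $T=8$ and $\alpha=\beta=1/4$, gives $\w_0^Y(\{|f-b(Y)|>t\})\lesssim e^{-ct}$. By (a) a bound of the same form holds for $\w^Y$. Hence $u_{f^2}-u_f^2\lesssim1$, and $G(|\nabla u_f|^2)\lesssim1$ by \eqref{eq:energy}. Now (f) gives $G_0(|\nabla u_f|^2)\lesssim1$.\qed

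\section{Proof of Corollary~\ref{cor:FKP} and Theorem~\ref{thm:example}}\label{sec:last}

\subsection{Proof of Corollary~\ref{cor:FKP}}
We integrate by parts in the manner of \cite{CHMT}. Let $Lu=0$, $|u|\le1$, $g_0=G_0(X,\cdot)$ and $B=B(X,\delta(X)/2)$. Choose $T\approx\delta(X)^{1-n}$ with $g_0\ge2T$ in $B$. Let $0<\ep<T/2$. Let $\chi$ be the continuous function which is $0$ off $[\ep,2T]$, $1$ on $[2\ep,T]$, and linear on the two remaining intervals. Put $\Psi(s)=\int_0^s\chi$. Then $\chi(s)^2\lesssim\Psi(s)/s$ and $\int|\chi'|=2$.

Caccioppoli's inequality $\iint|\nabla u|^2\eta^2\lesssim\iint|\nabla\eta|^2$ holds for all $\eta$ in the closure of $C_c^\infty(\Omega)$ in the Dirichlet norm, and $\min\{g_0,2T\}$ is such a function. So $I:=\iint|\nabla u|^2\Psi(g_0)$ is finite, and $u\Psi(g_0)$ and $u^2\chi(g_0)$ are admissible test functions. Testing $Lu=0$ with the first and $L_0^\top g_0=0$ with the second gives
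\[
\iint\Psi(g_0)A\nabla u\cdot\nabla u=\frac12\iint u^2\chi'(g_0)A_0\nabla g_0\cdot\nabla g_0-\iint u\,\chi(g_0)(A-A_0)\nabla u\cdot\nabla g_0.
\]
The first term on the right is at most $1$, by \eqref{eq:Riesz}. The second is $\lesssim(IJ)^{1/2}$, where $J=\iint_{\Omega\setminus B}|A-A_0|^2|\nabla g_0|^2/g_0$. Thus $I\lesssim1+J$.

Let $\ep\to0$. We have $g_0\lesssim\min\{g_0,T\}$ off $B$, and $g_0\approx G(X,\cdot)$ in $B$. With \eqref{eq:energy} this gives $\cC(X)\lesssim1+J$. The inequalities of Caccioppoli and Harnack, on balls $B(Y,\delta(Y)/20)$ with $Y\notin B$, show that $J\lesssim\iint\varrho(A,A_0)^2g_0\,\delta^{-2}$. Theorems~\ref{thm:entropy} and~\ref{thm:main} finish the proof.\qed

\subsection{Proof of Theorem~\ref{thm:example}}
Write $X=(x,t)\in\R^n\times\R$, $\overline X=(x,-t)$ and $e=(0,1)$, and identify $\R^n$ with $\{t=0\}$. Constants now depend only on $n$, unless otherwise indicated. The operator $L_0$ will be the reflection of $L$ across $\R^n$.

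\smallskip\noindent\emph{Step 1: the construction.}
For $\sigma\in(0,1)$, let $\mathsf a=\sigma$ in the cone $\{|t|>\sigma|X|\}$ and $\mathsf a=1$ elsewhere. Put
\[
A^\sharp(X)=I-(1-\mathsf a(X))\frac{X\otimes X}{|X|^2}.
\]
Let $\psi>0$ minimize $\int|\nabla\psi|^2/\int\mathsf a\psi^2$ over $W_0^{1,2}$ of a unit hemisphere, and write the minimum as $\beta(\beta+n-1)$ with $\beta>0$. The corresponding solutions for $A^\sharp$ in a half-space are $|X|^\beta\psi(X/|X|)$ and $|X|^{1-n-\beta}\psi(X/|X|)$. As $\sigma\to0$, $\mathsf a\to0$ in $L^p$ of the sphere for every finite $p$, so $\beta\to\infty$ by Sobolev's inequality. Fix $\sigma$ so that $\beta>n+1$.

For small $r>0$ let
\[
A_r=A^\sharp\ \text{ on }\ \{t>0,\ r<|X|<1\}\cup\{t<0,\ r^2<|X|<r\},\qquad A_r=I\ \text{ elsewhere}.
\]
Let $s=s(r)\le\sigma r^2/100$ be a small number, to be fixed in Step 4. Put $\BB=B(0,8)$ and
\[
K=\{x\in\R^n:|x|\le r^2\},\qquad\mathcal Z=\{z\in s\mathbb Z^n:r^2+s\le|z|\le3\},\qquad T_z(X)=z+\tfrac s{100}X.
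\]
Let $E_r\subset\R^n\cap B(0,4)$ be the compact set with $E_r=K\cup\bigcup_{z\in\mathcal Z}T_zE_r$. The balls $T_z\BB$ have disjoint doubles, which meet neither $K$ nor the support of $A_r-I$.

Given small numbers $r_m$, $m\in\mathbb Z^n$, to be fixed in Step 5, set $E=\bigcup_m(100m+E_{r_m})$ and $\Omega=\ree\setminus E$. A \emph{cell} is a map $T=100m+T_{z_1}\circ\dots\circ T_{z_j}$ with $j\ge0$, built with the parameter $r=r_m$. Its \emph{generation} is $j$, its \emph{size} is its ratio of similarity, and its \emph{children} are the cells $T\circ T_z$. Define $A=A_{r_m}\circ T^{-1}$ on the part of $T\BB$ outside the balls of its children, and $A=I$ elsewhere.

Let $L=-\dv(A\nabla)$ and let $L_0$ be its reflection. Both are symmetric, with ellipticity depending only on $n$. Since the reflection fixes $E$ pointwise,
\begin{equation}\label{eq:reflect}
\w_0^X=\w^{\overline X},\qquad G_0(X,Y)=G(\overline X,\overline Y).
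\end{equation}

\smallskip\noindent\emph{Step 2: the geometry.}
The corkscrew condition is clear. Let $d=n-\frac12$. Since $\#\mathcal Z\approx s^{-n}$, we may assume that $\#\mathcal Z\ge(100/s)^d$. The self-similar probability measure $\mu$ with equal weights is supported in $E_r$. It satisfies $\mu(B(y,\rho))\lesssim\rho^d$. For $\rho\ge s/100$ this follows by counting children. A smaller ball meets at most one child, and the ratio $\mu(B(y,\rho))/\rho^d$ does not decrease when we rescale that child to unit size.

A ball of radius $\rho$ centered on $E$ contains either a disc of radius $\approx\rho$ lying in some $TK$, or $\gtrsim(\rho/\ell)^n$ sets $TE_{r_m}$ of a common size $\ell\le\rho$, placed on a lattice of step $100\ell$. In the second case we average the corresponding copies of $\mu$. In both cases we get a probability measure on the part of $E$ in the ball which gives mass $\lesssim(\rho'/\rho)^d$ to balls of radius $\rho'$. Since $d>n-1$, the CDC holds with a dimensional constant. We may therefore use the uniform boundary H\"older estimate and the non-degeneracy of elliptic measure (see \cite{HKM,AHMT}).

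\smallskip\noindent\emph{Step 3: condition \textup{(a)}.}
Let $0\le f\le1$ be continuous, $u=u_f$ and $\overline u(X)=u(\overline X)$. By \eqref{eq:reflect} and the regularity of the measures, it suffices to show that $u\lesssim\overline u^{\,\theta}$ and $\overline u\lesssim u^\theta$ in $\{t>0\}$.

Each sphere $\partial(T\BB)$ is at a distance from $E$ comparable to its radius, so $u\approx\overline u$ on it. On $\R^n$ we have $u=\overline u$. In the part of $\{t>0\}$ outside the balls of generation $0$, both functions are bounded and harmonic, and so they are comparable there. Any other point of $\{t>0\}$ lies, after rescaling a cell, in the closure of
\[
D=\{X\in\BB:t>0\}\setminus\bigcup_{z\in\mathcal Z}T_z\overline\BB.
\]
This is a 1-sided NTA domain with dimensional constants. We have $u\approx\overline u$ on $\partial D$, and $Lu=0=L_0\overline u$ in $D$.

In $D$, the functions $\varrho(A,I)$ and $\varrho(A_0,I)$ are bounded, and are supported in a fixed cone $\{t\ge c|Y|\}$ at points where $\dist(Y,\partial D)\approx|Y|$. The Green function of the Laplacian in $D$ is at most that of the half-space, which is
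\[
\lesssim\min\{|X-Y|^{1-n},\,|X||Y||X-Y|^{-n-1}\}.
\]
The integral of this expression against $|Y|^{-2}dY$ is bounded uniformly in $X$. So Corollary~\ref{cor:FKP} and Theorem~\ref{thm:main} apply in $D$ to each of $L$, $L_0$ paired with the Laplacian, with dimensional constants. Hence (a) and (a)$^*$ hold in $D$ for the pair $L$, $L_0$. Integrating over the level sets of $u|_{\partial D}$ and using Jensen's inequality, we get $u\lesssim\overline u^{\,\theta}$ and $\overline u\lesssim u^\theta$ in $D$.

\smallskip\noindent\emph{Step 4: one cell.}
We claim that the following holds if $s$ is small enough in terms of $r$. Let $u,g\ge0$ be continuous in $B(0,7)$ and solve, off $E_r$, the equation of a cell rescaled to unit size. Suppose that $u\le1$, that $u=\one_K$ and $g=0$ on $E_r$, and that $g(e)=1$. Then, with $U=\{t>0,\ r/4<|Y|<r\}$,
\begin{equation}\label{eq:cell}
\iint_U|\nabla u(Y)|^2g(\overline Y)\,dY\gtrsim r^{3n},\qquad\sup_{B(0,2r^2)}g\lesssim r^{1+\beta}.
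\end{equation}
By Harnack's inequality and the maximum principle, $g(-e)\approx1$ and $g\lesssim1$ in $B(0,6)$. Let $s\to0$ with $r$ fixed. By the uniform H\"older estimate, a subsequence of any such pairs converges to a pair $(u_\infty,g_\infty)$. The convergence is locally uniform in $B(0,3)$, except at the rim of $K$ in the case of $u$. It also holds in $W^{1,2}_{\rm loc}$ off $\R^n$. The limits solve the equation with matrix $A_r$ in the two half-balls, and on $\R^n$ we have $g_\infty=0$ and $u_\infty=\one_K$ off the rim. It suffices to prove \eqref{eq:cell} for such limits, with constants independent of $r$.

The limits are harmonic off the cone. So $g_\infty(Y)\approx g_\infty(\pm\rho e)|t|/\rho$ on each hemisphere $|Y|=\rho\le2$. By the maximum principle and Harnack's inequality, $g_\infty(\pm\rho e)$ is comparable to an increasing, doubling function of $\rho$. Consider a half-annulus $\rho_1<|Y|<\rho_2$ in which $A_r=A^\sharp$. There
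\[
y(\rho):=\int g_\infty(\rho\zeta)\,\mathsf a(\zeta)\psi(\zeta)\,d\zeta=b_1\rho^\beta+b_2\rho^{1-n-\beta},\qquad y(\rho)\approx g_\infty(\pm\rho e).
\]
Take a large constant $\lambda$ in the identity
\[
y(\lambda\rho_1)=b_1\rho_1^\beta(\lambda^\beta-\lambda^{1-n-\beta})+\lambda^{1-n-\beta}y(\rho_1).
\]
This gives $b_1\rho_1^\beta\approx y(\rho_1)$, and hence $y(\rho_1)\approx(\rho_1/\rho_2)^\beta y(\rho_2)$. Where $A_r=I$ the same holds with exponent $1$. Therefore
\[
g_\infty(re)\approx r^\beta,\qquad g_\infty(-re)\approx r,\qquad g_\infty(\pm r^2e)\approx r^{1+\beta}.
\]
This proves the second estimate in \eqref{eq:cell}, and shows that $g_\infty(\overline Y)\approx t$ in $U$.

The function $u_\infty$ is harmonic in the upper half of $B(0,r)$ and dominates the harmonic measure of $K$ there. So $u_\infty(re/2)\gtrsim r^n$. It is positive in $U$ and vanishes on the flat part of $\partial U$. Hence $\iint_U|\nabla u_\infty|^2\,t\gtrsim r^nu_\infty(re/2)^2\gtrsim r^{3n}$. This proves the claim, and we fix $s(r)$ accordingly.

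\smallskip\noindent\emph{Step 5: conclusion.}
Let $X=(50,0,\dots,0)\in\R^n$, which lies outside all the balls $T\BB$. By \eqref{eq:reflect}, $\w_0^X=\w^X$ and $G_0(X,Y)=G(X,\overline Y)$. Let $T$ be a cell of size $\ell$ with parameter $r$, and let $u_T(Y)=\w^Y(TK)$. Apply \eqref{eq:cell} to $u_T\circ T$ and $G(X,T\,\cdot)/G(X,Te)$. With \eqref{eq:Riesz} and Caccioppoli's inequality, we get
\[
G_0(|\nabla u_T|^2)(X)\gtrsim r^{3n}\ell^{n-1}G(X,Te),\qquad\w^X(TK)\lesssim r^{2(n-1)+1+\beta}\ell^{n-1}G(X,Te).
\]
Thus
\begin{equation}\label{eq:gain}
G_0(|\nabla u_T|^2)(X)\gtrsim r^{n+1-\beta}\,\w^X(TK).
\end{equation}

By non-degeneracy and Harnack's inequality, $u_T\ge c(r)>0$ on $\partial(T\BB)$. By the maximum principle, $\w^X(TK)\ge c(r)\,\w^X(TE_r)$. So, inside $100m+E_{r_m}$, the total mass of the sets $TE_{r_m}$ of generation $j$ decays geometrically in $j$. Hence the disjoint discs $TK$ cover $100m+E_{r_m}$ up to a null set. Also $\w^X(100m+E_{r_m})\ge c_m$, where $c_m>0$ depends only on $m$ and $n$. Choose $r_m$ so small that $r_m^{n+1-\beta}c_m\ge1$, which is possible because $\beta>n+1$.

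Finally, as in \cite{GMT}, we average over signs. A finite sum $\sum_T\pm\one_{TK}$ is a difference of two characteristic functions. Therefore, by \eqref{eq:gain},
\[
4\,\cC'(X)\ge\sum_TG_0(|\nabla u_T|^2)(X)\gtrsim\sum_{m\in\mathbb Z^n}r_m^{n+1-\beta}c_m=\infty.
\]
This completes the proof.\qed

\begin{thebibliography}{AHMNT}

\bibitem[Aik]{Aik} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan 53 (2001).

\bibitem[AHMT]{AHMT} M. Akman, S. Hofmann, J. M. Martell, T. Toro, \emph{Perturbation of elliptic operators in 1-sided NTA domains satisfying the capacity density condition}, arXiv:1901.08261.

\bibitem[Anc]{Anc} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987).

\bibitem[AHMNT]{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om, T. Toro, \emph{A new characterization of chord-arc domains}, J. Eur. Math. Soc. 19 (2017).

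\bibitem[CDMT]{CDMT} M. Cao, \'O. Dom\'inguez, J. M. Martell, P. Tradacete, \emph{On the $A_\infty$ condition for elliptic operators in 1-sided NTA domains satisfying the capacity density condition}, arXiv:2101.06064.

\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia, J. M. Martell, \emph{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}, arXiv:2202.06363.

\bibitem[CY]{CY} M. Cao, K. Yabuta, \emph{Absolute continuity of degenerate elliptic measure}, arXiv:2109.04860.

\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell, T. Toro, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[CWW]{CWW} S.-Y. A. Chang, J. M. Wilson, T. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985).

\bibitem[Dah]{Dah} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

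\bibitem[DKP]{DKP} M. Dindo\v s, C. Kenig, J. Pipher, \emph{BMO solvability and the $A_\infty$ condition for elliptic operators}, J. Geom. Anal. 21 (2011).

\bibitem[FKP]{FKP} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).

\bibitem[FP]{FP} J. Feneuil, B. Poggi, \emph{Generalized Carleson perturbations of elliptic operators and applications}, arXiv:2011.06574.

\bibitem[Gar]{Gar} J. Garnett, \emph{Carleson measure estimates and $\epsilon$-approximation of bounded harmonic functions, without Ahlfors regularity assumptions}, arXiv:2006.10682.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou, X. Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\varepsilon$-approximability of bounded harmonic functions}, Duke Math. J. 167 (2018).

\bibitem[GW]{GW} M. Gr\"uter, K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982).

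\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem[HH]{HH} R.-M. Herv\'e, M. Herv\'e, \emph{Les fonctions surharmoniques associ\'ees \`a un op\'erateur elliptique du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 19 (1969).

\bibitem[HL]{HL} S. Hofmann, P. Le, \emph{BMO solvability and absolute continuity of harmonic measure}, J. Geom. Anal. 28 (2018).

\bibitem[KKiPT]{KKiPT} C. Kenig, B. Kirchheim, J. Pipher, T. Toro, \emph{Square functions and the $A_\infty$ property of elliptic measures}, J. Geom. Anal. 26 (2016).

\bibitem[KKoPT]{KKoPT} C. Kenig, H. Koch, J. Pipher, T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000).

\bibitem[LS]{LS} J. Lierl, L. Saloff-Coste, \emph{Scale-invariant boundary Harnack principle in inner uniform domains}, Osaka J. Math. 51 (2014); arXiv:1110.2763.

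\bibitem[Maz]{Maz} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem[Pis]{Pis} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012).

\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\bibitem[Ste]{Ste} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. 32 (1969).

\bibitem[Str]{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979).

\bibitem[Zha]{Zha} Z. Zhao, \emph{BMO solvability and the $A_\infty$ condition of the elliptic measure in uniform domains}, arXiv:1602.00717.

\end{thebibliography}

\end{document}
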